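# A Short Proof of the Representation Theorem for Defeasible Logic

Claude

*Autonomous unpublished manuscript*

**Abstract**

Antoniou, Billington, Governatori and Maher showed that facts, defeaters and the superiority relation can be removed from every well-formed defeasible theory without affecting its conclusions. Their proof composes three transformations and verifies each by induction on derivations. This paper removes all three features with one transformation, which is incremental and runs in linear time. Its correctness is verified by substituting into two three-valued equations and applying one inequality, which is the only place where acyclicity is used.

## 1 Introduction

A normal form lets us treat a rich language as shorthand for a poorer one. Proofs then have fewer cases to consider, and implementations have fewer constructs to support. These gains rest on the correctness of the translation, so it is worth having a translation that is easy to check.

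*Defeasible Logic* [13, 3] is a sceptical nonmonotonic logic whose theories are built from facts, strict rules, defeasible rules, defeaters and a superiority relation. The representation theorem of Antoniou, Billington, Governatori and Maher [1, Theorem 18] says that strict and defeasible rules are enough. Maher's linear time inference algorithm [7] depends on it.

The bare existence of an equivalent theory is easy: one computes all conclusions and writes down a theory that has them [1, Theorem 2]. The substance of the theorem is that the translation requires no inference, has linear size, and can be carried out piece by piece. We prove it in this strong form.

The proof in [1] first normalizes the theory, then removes defeaters, and then removes priorities. For each stage it translates derivations in both directions, with cases for the four kinds of conclusion. Our proof has three steps:

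- the conclusions of a theory are what holds in all solutions of two equations per literal (Proposition 1);
- acyclicity gives one inequality between the terms of these equations (Proposition 2);
- a single transformation yields the same equations, up to a conjunct that the inequality makes redundant (Theorem 5).

No derivation is ever translated, and no outside result is assumed.

Several ingredients come from earlier work. Proposition 1 is the finite propositional case of Maher's model theory [8]. We prove it by a fixpoint iteration in the manner of Fitting [4], as is done for Defeasible Logic in [2]. The terms of our equations mirror the metaprogram of Maher and Governatori [11]. Proposition 2 adapts the consistency argument of [3] and [1, Proposition 1]. Placing a new, attackable literal between a body and a head is the basic device of [1], and a related construction is due to Kowalski and Toni [5]. Maher uses such literals, per rule and per literal, to simulate one defeasible logic in another [9, 10], but his target theories retain priorities. Maier [12] removes priorities and defeaters in two other logics, NDL and ADL. Lam and Governatori [6] reduce the cost of the transformations by changing the inference algorithm. What we contribute is the single transformation and its verification by substitution.

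Section 2 recalls the logic, and section 3 derives the equations and the inequality. Section 4 states the properties asked of a transformation. Section 5 proves the representation theorem, and then uses the same inequality to remove the superiority relation alone in a modular way.

## 2 Basics of Defeasible Logic

### 2.1 Theories

A *literal* is an atom $p$ or its negation $\neg p$, and ${\sim}q$ is the complement of the literal $q$. A *rule* has a unique label $r$, a finite set $A(r)$ of literals as its antecedent, and a literal $C(r)$ as its head. It is *strict* ($\to$), *defeasible* ($\Rightarrow$) or a *defeater* ($\leadsto$). Informally, a defeater can block the complement of its head, but it can neither support its head nor overrule another rule.

For a set $R$ of rules, $R_s$, $R_d$ and $R_{dft}$ are the rules of the three kinds, and $R_{sd}=R_s\cup R_d$. A suffix $[q]$ selects the rules with head $q$.

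A *defeasible theory* $D=(F,R,>)$ consists of a finite set $F$ of literals (the facts), a finite set $R$ of rules, and a relation $>$ on $R$. When $t>s$ we call $t$ *superior* to $s$. The theory is *well-formed* if $>$ is acyclic and relates only rules with complementary heads. Its *language* $\Sigma$ consists of the atoms and labels that occur in it. The literals of $\Sigma$ are these atoms and their negations.

### 2.2 Proof Theory

A *tagged literal* has one of the forms $+\Delta q$, $-\Delta q$, $+\partial q$, $-\partial q$. The tag $\Delta$ concerns definite provability and $\partial$ defeasible provability; the sign records success or demonstrated failure.

Let $E$ be a set of tagged literals. Relative to $E$, a rule $r$ is *applicable* if $+\partial a\in E$ for all $a\in A(r)$, and *discarded* if $-\partial a\in E$ for some $a\in A(r)$. The conditions for inferring a tagged literal from $E$ are as follows [1, section 2.3].

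- $+\Delta q$: either $q\in F$, or some $r\in R_s[q]$ has $+\Delta a\in E$ for all $a\in A(r)$.
- $-\Delta q$: $q\notin F$, and every $r\in R_s[q]$ has $-\Delta a\in E$ for some $a\in A(r)$.
- $+\partial q$: either $+\Delta q\in E$, or all of the following hold:
  1. some rule in $R_{sd}[q]$ is applicable;
  2. $-\Delta{\sim}q\in E$;
  3. for every $s\in R[{\sim}q]$, either $s$ is discarded or some $t\in R_{sd}[q]$ with $t>s$ is applicable.
- $-\partial q$: $-\Delta q\in E$, and at least one of the following holds:
  1. every rule in $R_{sd}[q]$ is discarded;
  2. $+\Delta{\sim}q\in E$;
  3. for some $s\in R[{\sim}q]$, $s$ is applicable and every $t\in R_{sd}[q]$ with $t>s$ is discarded.

A *derivation* is a finite sequence of tagged literals, each of which can be inferred from the set of its predecessors. We write $D\vdash L$, and call $L$ a *conclusion* of $D$, if $L$ occurs in a derivation.

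## 3 The Proof Theory as a System of Equations

We use the truth values $-1,0,1$. We write $\wedge$ for minimum, $\vee$ for maximum, and $\overline{x}$ for $-x$. An empty minimum is $1$ and an empty maximum is $-1$. The distributive and De Morgan laws hold.

Let $D$ be well-formed. A *valuation* gives each literal $q$ of $\Sigma$ two truth values, $\Delta(q)$ and $\partial(q)$. The value of an antecedent is the minimum of the values of its members. Given a valuation, put

$$
\begin{aligned}
B_r&=\partial(A(r))\ \text{ if } r\in R_{sd},\qquad B_r=-1\ \text{ if } r\in R_{dft},\\[4pt]
U_r&=\partial(A(r))\wedge\overline{\bigvee_{t>r}B_t},\\[4pt]
W_q&=\bigvee_{r\in R[q]}B_r\ \wedge\ \overline{\bigvee_{s\in R[{\sim}q]}U_s},\\[4pt]
\delta_q&=1\ \text{ if } q\in F,\qquad \delta_q=\bigvee_{r\in R_s[q]}\Delta(A(r))\ \text{ if } q\notin F.
\end{aligned}
$$

Thus $B_r$ says that $r$ backs its head, $U_r$ that $r$ is applicable and unbeaten, and $W_q$ that the rules for $q$ win. A *model* of $D$ is a valuation such that, for every $q$,

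$$\Delta(q)=\delta_q, \tag{1}$$

$$\partial(q)=\Delta(q)\vee\big(\,\overline{\Delta({\sim}q)}\wedge W_q\big). \tag{2}$$

We identify a valuation with a set of tagged literals. The set contains $+\Delta q$ when $\Delta(q)=1$, contains $-\Delta q$ when $\Delta(q)=-1$, and likewise for $\partial$.

**Proposition 1** *The conclusions of a well-formed theory in its language are the tagged literals that belong to all of its models.*

**Proof.** For a valuation $E$, let $\Phi(E)$ be the valuation given by the right-hand sides of (1) and (2). The models are the fixpoints of $\Phi$.

The set $\Phi(E)$ consists exactly of the tagged literals that can be inferred from $E$. For $\pm\Delta q$ this is immediate. For $\pm\partial q$, observe that $W_q=1$ expresses clauses 1 and 3 of $+\partial q$, while $W_q=-1$ expresses that clause 1 or clause 3 of $-\partial q$ holds.

The inference conditions are monotone in $E$. Hence, by induction along a derivation, each of its lines belongs to every model. Monotonicity also gives a chain $\emptyset\subseteq\Phi(\emptyset)\subseteq\Phi^2(\emptyset)\subseteq\cdots$, which ends in a model because $\Sigma$ is finite. The members of this model, listed in order of first appearance, form a derivation. □

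The next proposition says that a winning team contains an unbeaten rule, and so the opposing team loses.

**Proposition 2** *In a well-formed theory, every valuation and every literal $q$ satisfy*

$$W_q\ \le\ \bigvee_{r\in R_{sd}[q]}U_r\ \le\ \overline{W_{{\sim}q}}.$$

**Proof.** The second inequality is immediate from the definition of $W_{{\sim}q}$. For the first, let $\theta=W_q$; we may assume $\theta>-1$. Call $r\in R_{sd}[q]$ a *defender* if $\partial(A(r))\ge\theta$. Call $s\in R[{\sim}q]$ a *threat* if $\partial(A(s))>-\theta$.

Both conjuncts of $W_q$ are at least $\theta$. By the first, a defender exists. By the second, each threat $s$ has $U_s\le-\theta<\partial(A(s))$, so $B_t\ge\theta$ for some $t>s$. Thus every threat has a defender superior to it.

Since $>$ is finite and acyclic, there is a rule $r$ among the defenders and threats to which none of them is superior. It must be a defender. No $t>r$ is a threat, so every such $t$ has $B_t\le\partial(A(t))\le-\theta$. Hence $U_r\ge\theta$. □

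## 4 Properties of Transformations

We use the notions of [1, section 4]. Write $D\equiv_\Sigma D'$ if the two theories have the same conclusions about the literals of $\Sigma$. Unions of theories are taken componentwise. Let $\Sigma$ be the language of the input theory or theories. A transformation $T$ is

- *correct* if $D\equiv_\Sigma T(D)$;
- *incremental* if $T(D_1\cup D_2)\equiv_\Sigma T(D_1)\cup T(D_2)$;
- *modular* if $D_1\cup D_2\equiv_\Sigma T(D_1)\cup D_2$.

New atoms and labels are drawn from a reserved supply that input theories do not use. They are named after the items that give rise to them, so an item is translated in the same way wherever it occurs.

The output is required to have the following form [1, Definition 5].

**Definition 3** *A theory is* normalized *if it has no facts, no strict rule occurs in its superiority relation, and every literal that heads a non-strict rule heads at most one strict rule.*[^1]

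[^1]: The wording in [1] is "one strict rule", and Example 2 there shows that none is also allowed. To obtain exactly one, add $z\to\ell$ for each literal $\ell$ that lacks a strict rule, where $z$ is a new atom that heads no rule. Since $\Delta(z)=\partial(z)=-1$, no other equation is affected.

## 5 Transformations of Defeasible Theories

### 5.1 Simulating Facts, Defeaters and Priorities Together

In a theory with no defeaters and no priorities, equation (2) for a literal $\ell$ reads

$$\partial(\ell)=\Delta(\ell)\vee\big(\,\overline{\Delta({\sim}\ell)}\wedge S(\ell)\wedge\overline{S({\sim}\ell)}\,\big), \tag{3}$$

where $S(\ell)$ is the maximum of $\partial(A(r))$ over the rules $r$ with head $\ell$. So an atom computes "some rule for it applies and no rule against it does". The terms $B_r$, $U_r$ and $W_q$ all have this shape, and we give each of them an atom.

**Definition 4** *Let $D=(F,R,>)$ have language $\Sigma$. Take distinct new atoms $b_r$ and $u_r$ for each rule $r$, and $w_q$ for each literal $q$ of $\Sigma$. Then $basic(D)=(\emptyset,R',\emptyset)$, where $R'$ consists of the rules*

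$$
\begin{array}{llll}
\text{(a)} & A(r)\to b_r\quad(r\in R_s), & A(r)\Rightarrow b_r\quad(r\in R_d); & \\[3pt]
\text{(b)} & A(r)\Rightarrow u_r\quad(r\in R), & b_t\Rightarrow\neg u_r\quad(t>r); & \\[3pt]
\text{(c)} & b_r\to w_q\quad(r\in R[q]), & u_s\Rightarrow\neg w_q\quad(s\in R[{\sim}q]), & \to w_q\quad(q\in F);\\[3pt]
\text{(d)} & w_q\to q\quad(q\text{ a literal of }\Sigma). & &
\end{array}
$$

The atoms $w_q$ and $w_{{\sim}q}$ are different and are not complementary. If $r$ is a defeater, then $b_r$ heads no rule, so $r$ can only attack.

**Example 1** Consider the core of Example 3 in [1]:

$$r_1:\ \Rightarrow f,\qquad r_2:\ \Rightarrow\neg f,\qquad r_3:\ \leadsto f,\qquad r_2>r_1,\qquad r_3>r_2.$$

Writing $b_i,u_i$ for $b_{r_i},u_{r_i}$, its transform is

$$
\begin{array}{ll}
\text{(a)} & \Rightarrow b_1,\quad \Rightarrow b_2;\\
\text{(b)} & \Rightarrow u_1,\quad \Rightarrow u_2,\quad \Rightarrow u_3,\quad b_2\Rightarrow\neg u_1,\quad b_3\Rightarrow\neg u_2;\\
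\text{(c)} & b_1\to w_f,\quad b_3\to w_f,\quad u_2\Rightarrow\neg w_f,\\
& b_2\to w_{\neg f},\quad u_1\Rightarrow\neg w_{\neg f},\quad u_3\Rightarrow\neg w_{\neg f};\\
\text{(d)} & w_f\to f,\quad w_{\neg f}\to\neg f.
\end{array}
$$

We derive $-\partial b_3$, and then $+\partial u_2$ and $+\partial u_3$. These block $w_f$ and $w_{\neg f}$ respectively. So $-\partial f$ and $-\partial\neg f$ follow, as they do in the original theory.

**Theorem 5** *The transformation basic is correct for well-formed theories.*

**Proof.** Let $D'=basic(D)$. By Proposition 1 it suffices to show that the models of $D$ are exactly the restrictions to $\Sigma$ of the models of $D'$.

By (2), every model of either theory has $\Delta(q)\le\partial(q)$ for all $q$. Fix a valuation of the literals of $\Sigma$ with this property, and compute $B_r$, $U_r$, $W_q$ and $\delta_q$ from it in $D$.

*The new literals.* We show that their equations in $D'$ have exactly one solution. Let $y$ be a new atom. No strict rule has head $\neg y$, so $\Delta(\neg y)=-1$, and (3) becomes

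$$\partial(y)=\Delta(y)\vee\big(S(y)\wedge\overline{S(\neg y)}\big).$$

Groups (a), (b) and (c) now give, in this order,

$$
\begin{array}{ll}
\Delta(b_r)=\Delta(A(r))\text{ if }r\in R_s,\ \text{ and }-1\text{ otherwise}, & \quad\partial(b_r)=\Delta(b_r)\vee B_r=B_r,\\[3pt]
\Delta(u_r)=-1, & \quad\partial(u_r)=U_r,\\[3pt]
\Delta(w_q)=\delta_q, & \quad\partial(w_q)=\delta_q\vee W_q.
\end{array}
$$

The first row uses $\Delta(A(r))\le\partial(A(r))$. In the last row, if $q\in F$ then both values are $1$; otherwise $S(w_q)\wedge\overline{S(\neg w_q)}$ is $W_q$ by definition. Finally, $\neg y$ occurs in no antecedent, so $\partial(\neg y)$ is determined by its own equation and appears in no other.

*The old literals.* The only rule of $D'$ for a literal $q$ of $\Sigma$ is $w_q\to q$. So equation (1) of $D'$ is $\Delta(q)=\delta_q$, just as in $D$. Suppose that these equations hold for all $q$. Then $S(q)=\Delta(q)\vee W_q$, and the right-hand side of (3) is

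$$
\begin{aligned}
&\Delta(q)\vee\Big(\overline{\Delta({\sim}q)}\wedge\big(\Delta(q)\vee W_q\big)\wedge\overline{\Delta({\sim}q)\vee W_{{\sim}q}}\Big)\\
={}&\Delta(q)\vee\Big(\overline{\Delta({\sim}q)}\wedge W_q\wedge\overline{W_{{\sim}q}}\Big)\\
={}&\Delta(q)\vee\Big(\overline{\Delta({\sim}q)}\wedge W_q\Big).
\end{aligned}
$$

The first step uses De Morgan's law and the identity $x\vee(y\wedge(x\vee z))=x\vee(y\wedge z)$. The second is Proposition 2. The result is the right-hand side of (2) for $D$.

Hence the chosen valuation extends to a model of $D'$ if and only if it is a model of $D$. □

**Proposition 6** *The theory $basic(D)$ is normalized, has no defeaters, and can be constructed in linear time. Moreover*

$$basic(D_1\cup D_2)=basic(D_1)\cup basic(D_2),$$

*so basic is incremental.*

**Proof.** There are no facts, priorities or defeaters. Each $b_r$ heads at most one rule. Each $w_q$ and each old literal heads only strict rules. The literals $u_r$, $\neg u_r$ and $\neg w_q$ head only defeasible rules. So the theory is normalized.

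Every output rule is produced from a single fact, rule, superiority pair or atom of $D$, without looking at anything else. This gives the identity for unions. It holds even if a pair in one part names rules of the other.

If $D$ has $n$ atoms, there are at most $|F|+4|R|+|{>}|+2n$ output rules. Each original antecedent is copied at most twice, and every other antecedent has at most one literal. So one pass over $D$ produces the output in linear time. □

### 5.2 The Representation Theorem

**Theorem 7** *For every well-formed defeasible theory $D$ with language $\Sigma$, one can construct a normalized theory $D'=(\emptyset,R',\emptyset)$ with $R'_{dft}=\emptyset$ and $D\equiv_\Sigma D'$. The construction is incremental, and its running time and output size are linear in the size of $D$.*

**Proof.** Take $D'=basic(D)$ and apply Theorem 5 and Proposition 6. □

This is Theorem 18 of [1], together with the incrementality and size properties claimed there for its three stages. According to [1, Theorems 12, 13 and 17], a transformation of this kind can neither cover cyclic theories nor be modular.

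### 5.3 Simulating the Superiority Relation Alone

This subsection is not needed for Theorem 7. It treats the modular removal of priorities, which is the subject of the longest proof in [1] (Theorem 10 there). Two theories are *distinct* if no rule of either occurs in the superiority relation of the other.

We do not use the transformation *elim_sup* of [1, Definition 9], because as printed it lets one defeater overrule another.

**Example 2** Take $r:\ \leadsto p$, $\ s:\ \leadsto\neg p$ and $t:\ \Rightarrow\neg p$, with $s>r$. Then $-\partial\neg p$ is a conclusion, since $t$ is not superior to $r$. The output of *elim_sup* contains $\Rightarrow\neg inf^-(s)$ and $\neg inf^-(s)\Rightarrow inf^-(r)$, which yield $-\partial\neg inf^-(r)$. This discards the only rule for $p$, and $+\partial\neg p$ follows.

The example does not bear on Theorem 18 of [1], where defeaters are removed first. Groups (a) and (b) give a transformation that handles defeaters as well.

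**Definition 8** *For a normalized theory $D=(\emptyset,R,>)$, let $flat(D)=(\emptyset,R',\emptyset)$, where $R'$ consists of $R_s$ and the rules*

$$
\begin{array}{lll}
A(r)\Rightarrow b_r\quad(r\in R_d), & A(r)\Rightarrow u_r\quad(r\in R\setminus R_s), & b_t\Rightarrow\neg u_r\quad(t>r),\\[3pt]
u_r\Rightarrow C(r)\quad(r\in R_d), & u_r\leadsto C(r)\quad(r\in R_{dft}). &
\end{array}
$$

**Theorem 9** *The transformation flat is modular for distinct well-formed normalized theories. It is also correct for well-formed normalized theories, and incremental.*

**Proof.** Let $D=D_1\cup D_2$ and $D'=flat(D_1)\cup D_2$. Both are well-formed, by distinctness. Fix a valuation of the literals of $D$, and compute $B_r$, $U_r$ and $W_q$ in $D$.

Every rule superior to a rule of $D_1$ is a non-strict rule of $D_1$. So, as in Theorem 5, the equations of $D'$ for the new literals have exactly one solution, and it has $\partial(b_r)=B_r$ and $\partial(u_r)=U_r$. Equation (1) for the old literals is unchanged, since the strict rules are.

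It remains to compare $W_q$ with its counterpart $W'_q$ in $D'$. A rule leading from $u_r$ to $C(r)$ has no superior, so its $U$-value is $U_r$. Every retained rule keeps its superiors, and hence its $U$-value. So $W_q$ and $W'_q$ have the same second conjunct. In the first conjunct, some terms $B_r$ with $r\in R_d[q]$ are lowered to $U_r$. Thus $W'_q\le W_q$, and the first conjunct of $W'_q$ is at least $\bigvee_{r\in R_{sd}[q]}U_r$. By Proposition 2 this is at least $W_q$, so $W'_q=W_q$.

The models of $D$ are therefore the restrictions of the models of $D'$, and Proposition 1 gives modularity. Correctness is the case of empty $D_2$. Incrementality holds because *flat* commutes with unions. □

## 6 Conclusion

The inference condition for defeasible conclusions is built by nesting one pattern: some reason in favour and none against. A theory without priorities or defeaters evaluates this pattern at every atom, so one new atom for each occurrence is enough to simulate the whole logic. The only discrepancy is that the last step, from $w_q$ to $q$, also demands that the opposing team has lost. Acyclicity guarantees that it has.

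Working with models lets us eliminate the new atoms by substitution, with no need to track the order in which conclusions are derived. The same method may shorten other simulation proofs for defeasible logics, such as those of [9, 10].
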